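# Optimal Bounds on Irreversibility under Random Coarse-Graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy production is often inferred from the asymmetry of two-time correlations of coarse or noisy observables. The resulting relative-entropy estimator is quadratic in weak correlations and vanishes for symmetric ones. We determine the exact minimum entropy production compatible with a correlation matrix at finite lag, over all Markov systems in steady or time-symmetrically driven periodic states. This minimum is never below that estimator, is linear in weak correlations, and can be positive without any asymmetry. For the complex correlation of two bounded observables, the minimum has a closed form. For steady states alone we prove a stronger bound, whose two-observable form is optimal within a factor of 6.8. A three-time version is optimal for arbitrary driving. With unchanged data, the inferred entropy production improves from order $\eta^4$ to $\eta^2$ for a detector of fidelity $\eta$, and from order $N^{-2}$ to $N^{-1}$ for box counts of $N$ interacting particles.

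---

*Introduction*—Entropy production (EP) is the thermodynamic price of keeping a system out of equilibrium [1]. Experiments rarely resolve every state and transition, so the EP must usually be bounded from partial data. Correlation functions are attractive for this purpose because they require neither trajectory reconstruction nor a model. Their short-time asymmetry bounds cycle affinities [2] and the EP rate [3].

Bao, Ohga, and Ito [4] obtained a general finite-lag bound by treating normalized observables as a random coarse-graining. Their estimator is the relative entropy between forward and backward correlation matrices. It applies to noisy detectors and particle counts, and it has been extended to several sampling times [5]. Other finite-lag results include the disk bound of Van Vu, Vo, and Saito [6], the bounds of Raux, Maier, and Seifert [7] and of Ma, Zhang, and Gu [8], and maximum-entropy inference [9]. Applied to pairs of readings, none of these four exceeds the estimator of Ref. [4] evaluated on the joint distribution of the pair. Reference [8] proves sharpness at vanishing lag and leaves nonzero lag open.

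In this Letter, we show that this relative entropy can fall short, by an arbitrarily large factor, of the dissipation that the same data imply, and we identify the optimal replacement. The extra information comes from the hidden state halfway between the two measurements. Given that state, the two readings are independent, and any difference between their distributions costs entropy.

Minimizing the EP over hidden models was introduced for transition statistics in Refs. [10,11]. Dissipation can also be detected from time-symmetric statistics, such as waiting times [12] and correlation times [13]. Those methods use resolved transitions or correlations over all lags, whereas we need only one lag.

*Setup*—A finite system with time-even states obeys

$$
\dot p_i=\sum_j\,[k_{ij}(t)p_j-k_{ji}(t)p_i],\qquad k_{ij}=\sum_\nu k^\nu_{ij}, \tag{1}
$$

where $\nu$ labels the baths. The network need not be connected. With local detailed balance and $k_B=1$, the EP is $\sigma\equiv\sigma_{[0,\tau]}=\int_0^\tau\dot\sigma\,dt$, where

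$$
\dot\sigma=\sum_{\nu,\,i\neq j}k^\nu_{ij}p_j\ln\frac{k^\nu_{ij}p_j}{k^\nu_{ji}p_i}. \tag{2}
$$

Our bounds do not involve the number of states, so they pass to overdamped Langevin limits in which the EP and the correlations converge.

A random coarse-graining is a kernel $T(m|i)=O_m^i\ge0$ with $\sum_{m=1}^M O_m^i=1$. It describes either a noisy detector or a set of normalized observables. With $C_{nm}=\langle O_n(0)O_m(\tau)\rangle$, the finite-lag bound of Ref. [4] is

$$
\sigma\ge\sigma^{\rm est}:=\sum_{n,m}C_{nm}\ln\frac{C_{nm}}{C^\dagger_{mn}}. \tag{3}
$$

Here $C^\dagger$ belongs to the backward process, which starts from $p(\tau)$ and follows the reversed protocol.

We call the window $[0,\tau]$ *symmetric* if $k^\nu_{ij}(t)=k^\nu_{ij}(\tau-t)$ and $p(\tau)=p(0)$. This covers every steady state, as well as the periodically driven many-body example of Ref. [4]. Then $C^\dagger=C$, and the row and column sums of $C$ both equal $q_m=\langle O_m(0)\rangle$. We assume a symmetric window unless stated otherwise. The derivations are in the End Matter.

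*Minimum entropy production compatible with a correlation matrix*—Condition on the state $i$ at time $\tau/2$. Let $w^i$ and $u^i$ be the conditional distributions of the outcomes at times $0$ and $\tau$, respectively. Write $J(u,w)=D(u\|w)+D(w\|u)$, where $D$ is the relative entropy. Then

$$
C_{nm}=\sum_ip_i(\tau/2)\,w^i_nu^i_m,\qquad \sigma\ge\sum_ip_i(\tau/2)\,J(u^i,w^i). \tag{4}
$$

The observer does not know this decomposition, so we take the cheapest one:

$$
\Phi(C):=\min\Big\{\sum_\alpha\lambda_\alpha J(u^\alpha,w^\alpha)\ :\ C_{nm}=\sum_\alpha\lambda_\alpha w^\alpha_nu^\alpha_m\Big\}. \tag{5}
$$

Here $\lambda$, $u^\alpha$, and $w^\alpha$ are probability vectors. This is a convex roof, the construction that also defines the entanglement of formation [14].

Our main result has two parts. Let $C$ have positive entries, unit sum, and equal row and column sums. First, every system that produces $C$ in a symmetric window satisfies

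$$
\sigma\ \ge\ \Phi(C)\ \ge\ \sigma^{\rm est}+\sum_{n,m}C_{nm}\ln_+\frac{C_{nm}C_{mn}}{C_{nn}C_{mm}}, \tag{6}
$$

where $\ln_+x=\max(\ln x,0)$. Second, over all such systems and kernels,

$$
\inf\sigma=\Phi(C). \tag{7}
$$

Hence no better bound for symmetric windows can be computed from $C$.

The function $\Phi$ vanishes exactly when $C$ is a mixture of matrices $uu^\top$. It therefore detects violations of two equilibrium properties, symmetry and positivity, whereas $\sigma^{\rm est}$ detects only the first. Both enter the explicit bound

$$
\Phi(C)\ge4\Lambda(C-qq^\top),\qquad \Lambda(X):=\|X\|_*-\operatorname{tr}X, \tag{8}
$$

where $\|X\|_*$ is the sum of the singular values. We have $\Lambda(X)>0$ unless $X$ is symmetric and positive semidefinite.

For weak correlations, $C=qq^\top+\epsilon X$ with $\Lambda(X)>0$, Eq. (8) is of order $\epsilon$, while $\sigma^{\rm est}=O(\epsilon^2)$. Convexity and $\Phi(qq^\top)=0$ give $\Phi=O(\epsilon)$, so linear order is exact.

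*Closed form for two observables*—Combine two real state observables into $z=z_1+\mathrm iz_2$, scaled so that $|z|\le1$. Define

$$
Z_0=\langle|z(0)|^2\rangle,\qquad Z=\langle\bar z(0)z(\tau)\rangle=Z_0\,re^{\mathrm i\theta},
$$

with $0\le r<1$ and $|\theta|\le\pi$. The real part of $Z$ is the sum of the autocorrelations, and the imaginary part is the cross-correlation asymmetry. We prove

$$
\sigma\ge4Z_0\,y\operatorname{artanh}y,\qquad y^2:=\frac{r\sin^2(\theta/2)}{1-r\cos^2(\theta/2)}. \tag{9}
$$

For every $(Z_0,r,\theta)$, there are systems whose data and EP come arbitrarily close to equality.

For example, an unbiased $\pm1$ signal with autocorrelation $-r$ has $\sigma^{\rm est}=0$. Its minimum EP is $4\sqrt r\operatorname{artanh}\sqrt r$, which diverges as $r\to1$.

*Steady states and the length of the correlation curve*—Time-independent rates allow a stronger bound. Let $\mathbf z$ be a real vector observable of any dimension with $|\mathbf z|\le1$, for instance $(O_1,\dots,O_M)$. Let $K(t)=\langle\mathbf z(0)\mathbf z(t)^\top\rangle$, and define the length of this curve and its loss of amplitude by

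$$
\ell=\int_0^\tau\|\dot K(t)\|_*\,dt,\qquad \Delta=\|K(0)\|_*-\|K(\tau)\|_* .
$$

Every steady state satisfies

$$
\ell^2\le\Delta(\Delta+\sigma). \tag{10}
$$

In equilibrium $\ell=\Delta$, and any excess length requires dissipation. If only $K(0)$ and $K(\tau)$ are measured, $\ell$ may be replaced by $\|K(\tau)-K(0)\|_*$. For two observables we obtain

$$
\sigma\ge Z_0\frac{4r\sin^2(\theta/2)}{1-r}=Z_0\frac{4y^2}{1-y^2}, \tag{11}
$$

which strengthens Eq. (9). In both bounds, $Z_0$ may be replaced by any upper estimate at fixed $Z$.

Conversely, for every $(Z_0,r,\theta)$ there are steady states that approach these data with

$$
\sigma\to Z_0\,e^{1-r}\frac{r\theta^2}{1-r}. \tag{12}
$$

The ratio of Eq. (12) to Eq. (11) is at most $e\pi^2/4<6.8$, and it tends to one as $r\to1$ and $\theta\to0$. The minimum steady-state EP is thus determined within a universal factor for all data.

The disk bound of Ref. [6] uses the same inputs and reads $\sigma\ge Z_0r^2\sin^2\theta/(1-r\cos\theta)$. Equation (11) exceeds it by the factor

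$$
\frac{1-r\cos\theta}{r(1-r)\cos^2(\theta/2)}>1 .
$$

This factor diverges for weak correlations ($r\to0$), for coherent oscillations ($r\to1$ at fixed $\theta\ne0$), and at half a period ($\theta\to\pi$). As $\tau\to0$, both bounds reduce to that of Shiraishi [3].

For drift and diffusion on a circle, with $z=e^{\mathrm i\varphi}$, one has $Z=e^{(-\gamma+\mathrm i\omega)\tau}$ and $\sigma=\omega^2\tau/\gamma$. Equation (10) recovers the fraction $(1-e^{-\gamma\tau})/(\gamma\tau)$ of this EP, however many revolutions the window contains.

*Arbitrary driving*—We now allow any protocol and initial distribution. Equation (3) then requires a backward experiment started from $p(\tau)$, which can be performed by continuing the same run with the mirrored protocol. That run also provides

$$
G_{nlm}=\langle O_n(0)O_l(\tau)O_m(2\tau)\rangle .
$$

Let $\Psi(G)$ be the minimum of $\sum_\alpha\lambda_\alpha D(w^\alpha\|u^\alpha)$ over decompositions $G_{nlm}=\sum_\alpha\lambda_\alpha w_n^\alpha v_l^\alpha u_m^\alpha$ into probability vectors. Then

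$$
\sigma_{[0,\tau]}\ge\Psi(G)\ge\sigma^{\rm est}. \tag{13}
$$

This bound is again optimal: whenever $\Psi(G)$ is finite, there are systems whose data tend to $G$ and whose EP tends to $\Psi(G)$.

The second inequality can be strict. If $G_{nlm}=q_lF_{nm}$, with $F$ positive, nonsymmetric, and having both marginals $q$, then $\sigma^{\rm est}=0<\Psi$. For relaxation at constant rates, no reversal is needed. With perfect readout, keeping only the one-time marginals then recovers the Shiraishi–Saito inequality $\sigma_{[0,\tau]}\ge D(p(0)\|p(2\tau))$ [15].

*Application to imprecise measurements*—Suppose that an uncalibrated detector works with probability $\eta$ and otherwise returns a uniformly random outcome. The connected correlation $C-qq^\top$ is then multiplied by $\eta^2$, and so is the bound (8).

Now consider a steady state sampled at any fixed number of times. The forward and reversed outcome distributions tend to the uniform distribution as $\eta\to0$. They agree to first order, because that order involves only one-time marginals. Their relative entropy is therefore $O(\eta^4)$. For small $\eta$ and $\Lambda>0$, our two-time bound thus exceeds every fixed level of the hierarchy of Ref. [5].

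As an example, take the uniform four-state ring with rates $k_\pm$, and assign the value $\mathrm i^m$ to outcome $m$. Then $Z=\eta^2e^{(-\gamma+\mathrm i\omega)\tau}$, with $\gamma=k_++k_-$ and $\omega=k_+-k_-$. The only asymmetry is $C_{n,n+1}-C_{n+1,n}=\operatorname{Im}Z/4$. Equation (11) with $Z_0\le1$, and Eq. (3), give

$$
\sigma\ge4\eta^2e^{-\gamma\tau}\sin^2\frac{\omega\tau}{2},\qquad
\sigma^{\rm est}=4\eta^4e^{-2\gamma\tau}\sin^2\omega\tau+O(\eta^6). \tag{14}
$$

The gain grows both with detector noise and with the time between frames.

*Application to density cross-correlations*—Let $O_m$ be the fraction of $N$ particles in box $m$. For normal density fluctuations, $C=qq^\top+X/N$, where $q$ has a positive limit and $X$ a finite one. The estimator (3) is then $O(N^{-2})$ [4]. By Eq. (8), $\Phi(C)$ is of exact order $N^{-1}$ whenever the limiting $X$ has $\Lambda(X)>0$. No knowledge of the interactions is needed.

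For independent particles, the EP is additive, and $N^2(C-qq^\top)$ is the sum of the one-particle connected correlations. Since $\Lambda$ is subadditive, applying Eq. (8) to each particle gives

$$
\sigma\ge4N^2\Lambda(C-qq^\top)=4N\Lambda(X). \tag{15}
$$

This is extensive even when the particles have different box probabilities. In that case, the bound of Ref. [4] is $N^2\sigma^{\rm est}=O(1)$.

For interacting particles, a static histogram can remove the remaining decay with $N$. For any complex observable, without the restriction $|z|\le1$, and any $R>0$,

$$
\sigma\ge\frac4R\Big[Z_0y^2-\big\langle(|z(0)|^2-R)_+\big\rangle\Big], \tag{16}
$$

where $x_+=\max(x,0)$. Let $z$ be a Fourier mode of the counts, and suppose that its normalized one-time law tends to a circular Gaussian and that $y$ has a nonzero limit. The average in Eq. (16) is then asymptotic to $Z_0e^{-R/Z_0}$ at fixed $R/Z_0$. Choosing $R=Z_0\ln(2/y^2)$ gives the limiting bound $2y^2/\ln(2/y^2)$, independent of $N$.

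The bound of Ref. [7] is also invariant under rescaling of $z$. For a jointly Gaussian mode with small $r$, however, it is $O(r^2)$, whereas ours is of order $r/\ln(1/r)$ at fixed $\theta\neq0$.

*Discussion and Outlook*—Data processing gives the best bound on the irreversibility of an observed record, but the Markov system behind that record may have to dissipate much more. We have determined how much more for symmetric windows and for mirrored protocols.

Three limitations remain. First, for steady states alone, we have located the two-observable minimum only between Eqs. (11) and (12). Second, Eq. (5) may be hard to evaluate for many outcomes, and a trial decomposition only bounds $\Phi$ from above. Certified estimates should therefore use the explicit inequalities. Third, our bounds for general interacting particles do not grow with $N$. Extensive bounds may require assumptions such as locality of the interactions.

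## End Matter

*Derivation of the midpoint relation (4)*—We use the following standard fact [1]. On any interval, the EP is at least the relative entropy between the forward path law and the law of time-reversed paths of the backward process. Equality holds for one bath, and merging baths can only lower Eq. (2), by the log-sum inequality.

The backward process for $[0,\tau/2]$ starts from $p(\tau/2)$ and has rates $k(\tau/2-t)=k(\tau/2+t)$. It is therefore the second half of the actual process. We retain only the state at $\tau/2$ and an outcome drawn at the other end of the path. Data processing gives

$$
\sigma_{[0,\tau/2]}\ge\sum_ip_i(\tau/2)\,D(w^i\|u^i). \tag{17}
$$

This step does not use $p(\tau)=p(0)$.

The backward process for $[\tau/2,\tau]$ starts from $p(\tau)=p(0)$ and has rates $k(\tau-t)=k(t)$. It is the first half of the actual process, so $\sigma_{[\tau/2,\tau]}\ge\sum_ip_i(\tau/2)D(u^i\|w^i)$. Adding the two bounds gives the inequality in Eq. (4). The factorization of $C$ is the Markov property.

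*Properties of $\Phi$ and proof of Eqs. (6) and (8)*—By Carathéodory's theorem, $M^2+1$ terms suffice in Eq. (5). The minimum is then attained, by compactness and lower semicontinuity. Merging decompositions shows that $\Phi$ is convex.

Let $\mathcal U$ be the relatively open set of positive matrices with unit sum and equal marginals. The matrix $S=(1-\epsilon)I+\epsilon\mathbf 1\mathbf 1^\top/M$ has positive probability vectors $s^a$ as its columns. For $C\in\mathcal U$ and small $\epsilon>0$, the matrix $C'=S^{-1}CS^{-1}$ is positive with unit sum. The decomposition $C=\sum_{a,b}C'_{ab}s^as^{b\top}$ has finite cost. Thus $\Phi$ is finite, and hence continuous, on $\mathcal U$.

The first inequality in Eq. (6) follows from Eq. (4). For the second, take an optimal decomposition. Since its cost is finite, $u^\alpha$ and $w^\alpha$ have the same support. Put $h^\alpha_m=(u^\alpha_mw^\alpha_m)^{1/2}$ and $H_{nm}=\sum_\alpha\lambda_\alpha h^\alpha_nh^\alpha_m$. The log-sum inequality gives

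$$
\Phi=2\sum_{\alpha,n,m}\lambda_\alpha w_n^\alpha u_m^\alpha\ln\frac{w_n^\alpha u_m^\alpha}{h_n^\alpha h_m^\alpha}
\ \ge\ \sum_{n,m}C_{nm}\ln\frac{C_{nm}^2}{H_{nm}^2}.
$$

We can group $(h_nh_m)^2$ either as $(w_nu_m)(w_mu_n)$ or as $(w_nu_n)(w_mu_m)$. The Cauchy–Schwarz inequality then gives $H_{nm}^2\le\min(C_{nm}C_{mn},\,C_{nn}C_{mm})$, which proves Eq. (6).

For Eq. (8), Pinsker's inequality gives $J\ge\|u-w\|_1^2\ge2|u-w|^2$. The last step holds because the positive and negative parts of $u-w$ have equal mass. Also,

$$
C-qq^\top=\sum_\alpha\lambda_\alpha(w^\alpha-q)(u^\alpha-q)^\top .
$$

The function $\Lambda$ is convex, and $\Lambda(ab^\top)=|a||b|-a\cdot b\le|a-b|^2/2$. Hence $\Lambda(C-qq^\top)\le\Phi/4$.

*Proof of optimality, Eq. (7)*—Take an optimal decomposition of $C\in\mathcal U$, with all $\lambda_\alpha>0$. Let the states be the pairs $(n,\alpha)$ with $w_n^\alpha>0$, and let the detector report $n$. The distributions

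$$
\pi^A(n,\alpha)=\lambda_\alpha w_n^\alpha,\qquad \pi^B(n,\alpha)=\lambda_\alpha u_n^\alpha
$$

both have marginals $q$ and $\lambda$. We use a time-symmetric protocol with two phases:

- **Phase A** (first and last quarters). At rate $\Gamma$, redraw $\alpha$ from $\pi^A(n,\alpha)/q_n$, keeping $n$ fixed.
- **Phase B** (middle half). At rate $\Gamma$, redraw $n$ from $u^\alpha$, keeping $\alpha$ fixed.

Each phase obeys detailed balance with respect to its own $\pi$, so its EP equals the decrease of $D(p\|\pi)$.

As $\Gamma\to\infty$, the probability of going from $(n,\alpha)$ to $(m,\beta)$ in one period tends to $(C_{nm}/q_n)\,\pi^A(m,\beta)/q_m$. This positive stochastic matrix has the unique stationary distribution $\pi^A$. The periodic state at $t=0$ therefore tends to $\pi^A$, and its correlation matrix tends to $C$. In the limit, the three stages take the distribution through $\pi^A\to\pi^A\to\pi^B\to\pi^A$. Hence

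$$
\sigma\to D(\pi^A\|\pi^B)+D(\pi^B\|\pi^A)=\Phi(C).
$$

To match $C$ exactly, choose a small simplex in $\mathcal U$ with $C$ in its interior, and apply the construction to each vertex. For large $\Gamma$, the matrix $C$ is still a convex combination of the realized matrices. The disjoint union of these systems, with the corresponding weights, produces $C$ exactly. Its EP is the weighted average, which is arbitrarily close to $\Phi(C)$ by continuity.

*Proof of Eqs. (9) and (16)*—Use the values of $z$ as outcomes. For each midpoint state, let $\mathbb E$ denote the average under $(u+w)/2$. Put $\xi=(u-w)/(u+w)$ and

$$
d=\mathbb E\xi^2\le1,\qquad s=\mathbb E|z|^2,\qquad a=\mathbb Ez,\qquad b=\mathbb E\xi z .
$$

The function $g(x)=4\sqrt x\operatorname{artanh}\sqrt x=4\sum_{k\ge1}x^k/(2k-1)$ is increasing and convex. Thus $J=\mathbb Eg(\xi^2)\ge g(d)$. An inequality of this type underlies fluctuation-theorem uncertainty relations [16].

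Since $\mathbb E\xi=0$, the Cauchy–Schwarz inequality gives $|b|^2\le d(s-|a|^2)$. The conditional correlation $\zeta=\overline{(a-b)}(a+b)$ satisfies

$$
\operatorname{Re}\zeta=|a|^2-|b|^2,\qquad |\zeta|\le|a|^2+|b|^2\le s .
$$

Therefore $|\zeta|-\operatorname{Re}\zeta\le2|b|^2\le d(2s-|\zeta|-\operatorname{Re}\zeta)$. The inequality between the outer terms is equivalent to

$$
|\zeta|+|\zeta-s+sd|\le s+sd, \tag{18}
$$

as one sees by moving $|\zeta|$ to the right and squaring.

Now average over the midpoint state. We have $\langle\zeta\rangle=Z$ and $\langle s\rangle=Z_0$, and we define $\bar d=\langle sd\rangle/Z_0$. By the triangle inequality, Eq. (18) also holds for $(Z,Z_0,\bar d)$. Reversing the equivalence gives

$$
\bar d\ge\frac{|Z|-\operatorname{Re}Z}{2Z_0-|Z|-\operatorname{Re}Z}=y^2. \tag{19}
$$

If $|z|\le1$, then $s\le1$. Equation (4) and Jensen's inequality yield

$$
\sigma\ge\langle g(d)\rangle\ge\langle s\,g(d)\rangle\ge Z_0\,g(\bar d)\ge Z_0\,g(y^2),
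$$

which is Eq. (9). At fixed $Z$, both $y^2$ and $Z_0y^2$ are nonincreasing in $Z_0$. Equations (9) and (11) each equal $Z_0y^2$ times an increasing function of $y^2$, so an upper estimate of $Z_0$ may be used.

Without a bound on $|z|$, use $sd\le Rd+(s-R)_+$ and $\sigma\ge4\langle d\rangle$. Jensen's inequality gives $\langle(s-R)_+\rangle\le\langle(|z(0)|^2-R)_+\rangle$. Together with Eq. (19), these prove Eq. (16).

*Optimality of Eq. (9)*—By complex conjugation, assume $\theta\ge0$. Define $\chi\in(0,\pi/2]$ by $\cos\chi=\sqrt r\cos(\theta/2)$, so that $re^{\mathrm i\theta}=(\cos\chi+\mathrm iy\sin\chi)^2$. By continuity it suffices to treat $\chi=\pi j/M$ with integers $j$ and $M$.

Give outcome $m\in\mathbb Z_M$ the value $e^{2\pi\mathrm im/M}$. For $\alpha\in\mathbb Z_M$, take $\lambda_\alpha=1/M$ and

$$
w^\alpha=\tfrac{1+y}2\delta_\alpha+\tfrac{1-y}2\delta_{\alpha+j},\qquad
u^\alpha=\tfrac{1-y}2\delta_\alpha+\tfrac{1+y}2\delta_{\alpha+j}.
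$$

Each term has $\zeta=re^{\mathrm i\theta}$ and $J=g(y^2)$, and the resulting $C$ has uniform marginals. Mixing in a small amount of the uniform matrix makes $C$ positive and keeps $\Phi\le g(y^2)$. Equation (7) now supplies a system. Give it weight $Z_0$, and put the remaining weight on an isolated state with $z=0$.

*Proof of the steady-state bounds (10) and (11)*—Discard states of zero probability. Let $(Lf)_i=\sum_jk_{ji}(f_j-f_i)$. Its adjoint $L^*$ under the stationary average is also a Markov generator. Put

$$
\mathbf u=e^{tL/2}\mathbf z,\qquad \mathbf w=e^{tL^*/2}\mathbf z,\qquad Q(t)=\tfrac12\langle|\mathbf u|^2+|\mathbf w|^2\rangle .
$$

Then $|\mathbf u|,|\mathbf w|\le1$, $K=\langle\mathbf w\mathbf u^\top\rangle$, and $\dot K=\langle\mathbf w(L\mathbf u)^\top\rangle$. Moreover, $Q(0)=\|K(0)\|_*$ and $Q(\tau)\ge\langle|\mathbf u||\mathbf w|\rangle\ge\|K(\tau)\|_*$.

Orient each edge $e=(i\to j)$ once. Its current is $\mathcal J_e=k_{ji}p_i-k_{ij}p_j$ and its traffic is $\mathcal T_e=k_{ji}p_i+k_{ij}p_j$. Write $\nabla\mathbf f=\mathbf f_j-\mathbf f_i$ and $\tilde{\mathbf f}=(\mathbf f_i+\mathbf f_j)/2$. Then $\langle\mathbf f\cdot L\mathbf h\rangle=\mathcal A(\mathbf f,\mathbf h)-\mathcal E(\mathbf f,\mathbf h)$, where

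$$
\mathcal A(\mathbf f,\mathbf h)=\sum_e\mathcal J_e\,\tilde{\mathbf f}\cdot\nabla\mathbf h,\qquad
\mathcal E(\mathbf f,\mathbf h)=\tfrac12\sum_e\mathcal T_e\,\nabla\mathbf f\cdot\nabla\mathbf h .
$$

Stationarity gives $\sum_e\mathcal J_e\nabla(\mathbf f\cdot\mathbf h)=0$, so $\mathcal A$ is antisymmetric. The inequality $(x-x')\ln(x/x')\ge2(x-x')^2/(x+x')$ gives $\dot\sigma\ge2\sum_e\mathcal J_e^2/\mathcal T_e$.

Fix $t$ and choose an orthogonal matrix $U$ with $\operatorname{tr}(U\dot K)=\|\dot K\|_*$. Set

$$
\mathbf f=\tfrac12(\mathbf u+U\mathbf w),\qquad \mathbf h=\tfrac12(\mathbf u-U\mathbf w).
$$

Write $\mathcal E_f=\mathcal E(\mathbf f,\mathbf f)$, likewise for the other functions, and $E=\mathcal E_f+\mathcal E_h$. Then

$$
\|\dot K\|_*=2\mathcal A(\mathbf f,\mathbf h)+\mathcal E_h-\mathcal E_f,\qquad
-\dot Q=\tfrac12(\mathcal E_u+\mathcal E_w)=E .
$$

If $E=0$, then $\dot K=0$. Otherwise put $\kappa=\mathcal E_f/E$. Antisymmetry gives

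$$
\mathcal A(\mathbf f,\mathbf h)=\sum_e\mathcal J_e\big[\kappa\,\tilde{\mathbf f}\cdot\nabla\mathbf h-(1-\kappa)\,\tilde{\mathbf h}\cdot\nabla\mathbf f\big].
$$

We have $|\mathbf f|^2+|\mathbf h|^2\le1$ at every state, so $|\tilde{\mathbf f}|^2+|\tilde{\mathbf h}|^2\le1$ on every edge. Applying Cauchy–Schwarz first on each edge and then over edges yields

$$
\mathcal A(\mathbf f,\mathbf h)^2\le\dot\sigma\big[\kappa^2\mathcal E_h+(1-\kappa)^2\mathcal E_f\big]=\dot\sigma\,\mathcal E_f\mathcal E_h/E .
$$

Since $(\mathcal E_h-\mathcal E_f)^2+4\mathcal E_f\mathcal E_h=E^2$, one more application gives

$$
\|\dot K\|_*\le(\mathcal E_h-\mathcal E_f)+2\sqrt{\mathcal E_f\mathcal E_h}\,\sqrt{\dot\sigma/E}\le\sqrt{E(E+\dot\sigma)} .
$$

Integration and Cauchy–Schwarz give $\ell^2\le I(I+\sigma)$, where $I=\int_0^\tau E\,dt=Q(0)-Q(\tau)\le\Delta$. This proves Eq. (10).

For $\mathbf z=(z_1,z_2)$, we have $Z=K_{11}+K_{22}+\mathrm i(K_{12}-K_{21})$. Its modulus is the maximum of $\operatorname{tr}(UK)$ over rotations, so $|Z|\le\|K\|_*$. The same holds for $\dot K$. Thus $\ell\ge|Z-Z_0|$ and $\Delta\le Z_0-|Z|$. Equation (11) follows from

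$$
|Z-Z_0|^2-(Z_0-|Z|)^2=4Z_0^2\,r\sin^2(\theta/2).
$$

*Construction for Eq. (12)*—Consider a uniform ring of $M$ sites with rates $k_\pm$ and $z_m=e^{\mathrm im\phi}$, where $\phi=2\pi/M$. Its correlation is $e^{(-\gamma+\mathrm i\omega)t}$, with

$$
\gamma=(k_++k_-)(1-\cos\phi),\qquad \omega=(k_+-k_-)\sin\phi .
$$

As $M\to\infty$ at fixed $\gamma$ and $\omega$, we have $\dot\sigma=(k_+-k_-)\ln(k_+/k_-)\to\omega^2/\gamma$.

Choose $\gamma\tau=1-r$ and $\omega\tau=\theta$, and give the ring the weight $Z_0re^{1-r}\le Z_0$. Give weight $Z_0(1-re^{1-r})$ to an equilibrium spin $z=\pm1$ whose symmetric flip rate tends to infinity. Put the remaining weight on a state with $z=0$. The data tend to $(Z_0,r,\theta)$, and the EP tends to Eq. (12).

*Proof and optimality of Eq. (13)*—Condition on the state at time $\tau$ in the mirrored run. The Markov property gives a decomposition of $G$ with $v^i=T(\cdot|i)$. Equation (17), applied to $[0,2\tau]$, then gives $\sigma_{[0,\tau]}\ge\Psi(G)$. The minimum defining $\Psi$ is attained for the same reason as that defining $\Phi$.

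We have $\sum_mG_{nlm}=C_{nl}$ and $\sum_nG_{nlm}=C^\dagger_{lm}$. For any decomposition, the log-sum inequality therefore gives

$$
\sum_\alpha\lambda_\alpha D(w^\alpha\|u^\alpha)=\sum_{\alpha,n,l}\lambda_\alpha w_n^\alpha v_l^\alpha\ln\frac{w_n^\alpha v_l^\alpha}{v_l^\alpha u_n^\alpha}\ge\sum_{n,l}C_{nl}\ln\frac{C_{nl}}{C^\dagger_{ln}}=\sigma^{\rm est}.
$$

For optimality, take a minimizing decomposition and states $(n,\alpha,x)$ with $u_n^\alpha>0$ and $x\in\{0,1\}$. The detector reports $n$ if $x=0$ and samples $v^\alpha$ if $x=1$. The pair $(n,\alpha)$ starts from $\lambda_\alpha w^\alpha_n$ and follows phase B throughout. Its EP on $[0,\tau]$ tends to $\Psi(G)$ as $\Gamma\to\infty$.

The bit $x$ evolves independently, with rates $\Gamma c(t)$ for $0\to1$ and $\Gamma[1-c(t)]$ for $1\to0$. Here $c$ rises linearly from $\epsilon$ to $1-\epsilon$ on $[0,\tau]$ and is then mirrored. Started in equilibrium, the bit satisfies $|P(x=1)-c|\le1/(\Gamma\tau)$, so its EP is $O(1/\Gamma)$ at fixed $\epsilon$.

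Letting $\Gamma\to\infty$ and then $\epsilon\to0$, the three outcomes become independent samples of $w^\alpha$, $v^\alpha$, and $u^\alpha$, given $\alpha$. The data therefore tend to $G$, and the EP tends to $\Psi(G)$.
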